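\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\feps}{f^\epsilon}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{coment}{Remark}

\title{A short proof of global existence for the confined Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Granero-Belinch\'on's theorem on global Lipschitz solutions of the stable Muskat problem in a strip. The argument applies to every initial interface that has slope at most one and lies in the middle half of the strip, a class larger than the original one. It rests on two observations. The maximum principle for the slope follows from a few elementary inequalities for the exact kernels. Moreover, once a viscosity term is added, the equation is solved for all times by a single contraction, so the singular kernel is never smoothed and no energy estimate is needed.
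\end{abstract}

\section{Introduction}
We consider two immiscible incompressible fluids of equal viscosity that move according to Darcy's law in the porous strip $\RR\times(-l,l)$, whose walls are impermeable. The upper fluid has density $\rho^1$, the lower one has density $\rho^2$, and we work in the Rayleigh-Taylor stable regime $\rho^2>\rho^1$. Put $k=\pi/(2l)$. When the interface is the graph of a function $f(x,t)$ with $\|f\|_{L^\infty}<l$, it solves (see \cite{CGO})
\begin{equation}\label{eq}
\pat f=\frac{\rho^2-\rho^1}{2\pi}\,\pax F_l[f],
\end{equation}
where
\begin{multline}\label{flux}
F_l[f](x)=\lim_{R\to\infty}\int_{-R}^R\bigg[\arctan\bigg(\frac{\tan\big(k\frac{f(x)-f(x-\eta)}{2}\big)}{\tanh\big(\frac{k\eta}{2}\big)}\bigg)\\
+\arctan\Big(\tan\Big(k\frac{f(x)+f(x-\eta)}{2}\Big)\tanh\Big(\frac{k\eta}{2}\Big)\Big)\bigg]d\eta .
\end{multline}
The two terms are kept under one principal value because they may diverge separately when $f$ does not decay.

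For infinite depth, C\'ordoba and Gancedo \cite{CG} proved maximum principles for the amplitude and for slopes below one. Constantin, C\'ordoba, Gancedo and Strain \cite{CCGS} constructed global Lipschitz solutions in that class, and Cameron \cite{Cam2} obtained global classical ones. On the half-plane, Zlato\v{s} \cite{Z} proved a maximum principle for slopes up to $3/10$.

In the strip, C\'ordoba, Granero-Belinch\'on and Orive \cite{CGO} bounded the slope of smooth solutions under conditions that involve the depth. To state them, we write
$$
A=\|f_0\|_{L^\infty(\RR)}<l,\qquad L=\|\pax f_0\|_{L^\infty(\RR)},
$$
and
$$
P_l(y)=\frac{k^5}{6\tanh(k/2)}\Big(y+2(2-\cos k)\sec^4(k/2)\,y^3\Big)\Big(1+y^2+\frac{y\tan(ky/2)}{\tanh(k/2)}\Big).
$$
The first set of conditions is
\begin{equation}\label{H1}
L<1,\qquad \tan(kA)<L\tanh(k/2),\qquad P_l(L)+4\tan(kA)-4L\cos(2kA)<0 .
\end{equation}
The second one is
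\begin{equation}\label{H2}
A<x(l),\qquad L<y(l),
\end{equation}
where $(x(l),y(l))\in(0,l)\times(0,\infty)$ solves
\begin{equation}\label{sys}
\tan(kx)=y\tanh(k/2),\qquad P_l(y)+4\tan(kx)=4y\cos(2kx).
\end{equation}
Our aim is a simple proof of the following result of Granero-Belinch\'on. Weak solutions are those of Definition \ref{defi} below, as in \cite{G}.

\begin{teo}[\cite{G}]\label{teoG}
Let $\rho^2>\rho^1$ and let $f_0\in W^{1,\infty}(\RR)$ satisfy \eqref{H1} or \eqref{H2}. Then \eqref{eq} has a global weak solution
$$
f\in C(\RR\times[0,\infty))\cap L^\infty([0,\infty),W^{1,\infty}(\RR))
$$
with $\|f(t)\|_{L^\infty}\le A$ for all $t\geq0$. In addition, $\|\pax f(t)\|_{L^\infty}\le L$ under \eqref{H1}, and $\|\pax f(t)\|_{L^\infty}\le1$ under \eqref{H2}.
\end{teo}

\begin{coment}\label{reading}
The proof in \cite{G} is written for $l=\pi/2$, where $y(l)<1$. Whenever $y(l)\le1$, we prove the statement exactly as it stands. For large $l$, however, \eqref{sys} has no root with $0<y\le1$. Then \eqref{H2} admits data with $L>1$, for which the last bound is false at $t=0$. So, if $y(l)>1$, condition \eqref{H2} is understood to include the necessary requirement $L\le1$, and the root is the one before the first pole of $P_l$, that is, $y(l)<2l$.
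\end{coment}

We obtain Theorem \ref{teoG} from a stronger statement with simpler hypotheses.

\begin{teo}\label{teomain}
Let $\rho^2>\rho^1$ and let $f_0\in W^{1,\infty}(\RR)$ satisfy
$$
\|f_0\|_{L^\infty}\le \frac l2,\qquad \|\pax f_0\|_{L^\infty}\le1 .
$$
Then \eqref{eq} has a global weak solution $f\in C(\RR\times[0,\infty))\cap L^\infty([0,\infty),W^{1,\infty}(\RR))$ such that, for all $t\ge0$,
\begin{equation}\label{bounds}
\|f(t)\|_{L^\infty}\le A,\qquad \|\pax f(t)\|_{L^\infty}\le M:=\max\{L,\tan(kA)\}\le 1.
\end{equation}
\end{teo}

\begin{proof}[Proof of Theorem \ref{teoG} from Theorem \ref{teomain}]
Under \eqref{H1} we have $\tan(kA)<L<1$, so $A<l/2$ and $M=L$. The third inequality in \eqref{H1} is not used.

Under \eqref{H2} we have $L\le1$, and it suffices to check that $x(l)<l/2$. If $y(l)\le1$, the first equation in \eqref{sys} gives $\tan(kx(l))<1$. If $1<y(l)<2l$, then $P_l(y(l))>0$ and the second equation gives $\cos(2kx(l))>0$. In both cases $kx(l)<\pi/4$, as required.
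\end{proof}

The proof in \cite{G} follows the scheme of \cite{CCGS}. It modifies both kernels, adds six linear terms to compensate for the modification, and estimates the slope through nine lemmas. It then needs $H^3$ energy estimates and a compactness lemma in a space of negative order. The present proof differs in three ways:
\begin{enumerate}
\item We add only $\epsilon\pax^2f$, so the maximum principles contain no error terms.
\item The bound for the slope is reduced to one inequality, Lemma \ref{key}, which covers both \eqref{H1} and \eqref{H2} at every depth.
\item We regard the flux as a globally Lipschitz map from $C^{4/5}$ to $C^0$. The viscous equation is then globally solvable by the contraction principle, and its solutions are regular by translation invariance.
\end{enumerate}

Several ingredients are borrowed. Evaluating the equation at an extremum, after the change of variable $y=x-\eta$, is the method of \cite{CG,CGO}, and formulas equivalent to those of Lemma \ref{formulas} are used in \cite{CGO,G}. Viscosity alone was used as a regularization by Cameron \cite{Cam3} in three dimensions and by Alonso-Or\'an and Granero-Belinch\'on \cite{AG} for discontinuous permeability, in both cases together with Sobolev energy estimates. Deducing regularity from smooth dependence on a parameter is a device of Angenent \cite{An}, which Matioc \cite{Ma} applied to the Muskat problem. No result of these papers is used below.

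In Section \ref{sec2} we introduce the regularized system and prove the two maximum principles. We solve that system in Section \ref{sec3}, and we let $\epsilon\to0$ in Sections \ref{sec4} and \ref{sec5}.

\begin{coment}
Replacing $f$ by $kf\big(x/k,\,2\pi t/(k(\rho^2-\rho^1))\big)$ preserves slopes, multiplies amplitudes by $k$, and reduces Theorem \ref{teomain} to the case $l=\pi/2$, $\rho^2-\rho^1=2\pi$. We assume this from now on, and we discard the trivial datum $f_0=0$. Thus
$$
0<A\le\arctan M\le\pi/4 .
$$
The letter $c$ denotes constants that do not depend on $\epsilon$.
\end{coment}

\section{The regularized system}\label{sec2}
\subsection{Motivation and methodology}
For $\eta\neq0$ and $|w|<\pi$, the two kernels in \eqref{flux} are
$$
\Theta_-(\eta,w)=\arctan\Big(\frac{\tan(w/2)}{\tanh(\eta/2)}\Big),\qquad
\Theta_+(\eta,w)=\arctan\big(\tan(w/2)\tanh(\eta/2)\big).
$$
Their derivatives are
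\begin{equation}\label{first}
\partial_\eta\Theta_\pm=\frac{\pm\sin w}{2(\cosh\eta\pm\cos w)},\qquad
\partial_w\Theta_\pm=\frac{\sinh\eta}{2(\cosh\eta\pm\cos w)}.
\end{equation}
Differentiating once more gives, for a constant $p$,
\begin{equation}\label{Q}
Q_\pm(\eta,w):=(\partial_\eta+p\,\partial_w)^2\Theta_\pm
=\frac{2p(1\pm\cosh\eta\cos w)\mp(1-p^2)\sinh\eta\sin w}{2(\cosh\eta\pm\cos w)^2}.
\end{equation}

We first remove the principal value and extend the flux to functions of any size. Fix an even $\chi\in C_c^\infty(-\pi,\pi)$ that equals $1$ on $[-\pi/2,\pi/2]$, and set
$$
K_\pm(\eta,w)=\chi(w)\Big(\Theta_\pm(\eta,w)-\frac w2\tanh\frac\eta2\Big),
$$
extended by zero to $|w|\ge\pi$. For all $i,j\ge0$, uniformly in $w$,
\begin{equation}\label{K}
\begin{aligned}
&|\partial_\eta^i\partial_w^jK_\pm|\le c_{ij}\,e^{-|\eta|} &&\text{if } |\eta|\ge1,\\
&|\partial_w^jK_+|\le c_j,\qquad |\partial_w^jK_-|\le c_j|\eta|^{-j} &&\text{if } 0<|\eta|\le1 .
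\end{aligned}
\end{equation}
The first line holds because, for $|\eta|\geq1$, $K_\pm$ is a smooth function of $w$ and $\sigma=\tanh(\eta/2)$ that vanishes when $|\sigma|=1$. The second follows from the chain rule, since $\arctan$ and all its derivatives are bounded.

For bounded continuous $g$ we define
\begin{equation}\label{F}
F[g](x)=\sum_\pm\int_\RR K_\pm\big(\eta,g(x)\pm g(x-\eta)\big)\,d\eta .
\end{equation}
Then $|F[g]|\le c$, $F[-g]=-F[g]$, and $F$ commutes with translations. If $\|g\|_{L^\infty}\le\pi/4$, the cutoff is inactive and the subtracted terms add up to $g(x)\tanh(\eta/2)$, which is odd in $\eta$. Therefore
\begin{equation}\label{same}
F[g]=F_{\pi/2}[g]\qquad\text{whenever }\|g\|_{L^\infty}\le\pi/4 .
\end{equation}

For $0<\epsilon<1$, our regularized system is
\begin{equation}\label{reg}
\pat\feps=\epsilon\,\pax^2\feps+\pax F[\feps],\qquad \feps(\cdot,0)=\feps_0 .
\end{equation}
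We choose periodic data so that extrema are attained. Restrict $f_0$ to $[-1/\epsilon,1/\epsilon]$, extend it by successive even reflections, mollify at scale $\epsilon$, and multiply by $1-\epsilon$. The resulting function $\feps_0$ is smooth and $4/\epsilon$-periodic, and
\begin{equation}\label{data}
\|\feps_0\|_{L^\infty}<A,\qquad \|\pax\feps_0\|_{L^\infty}<M,\qquad \feps_0\to f_0\ \text{ locally uniformly as }\epsilon\to0 .
\end{equation}
By a \emph{classical solution} of \eqref{reg} we mean a solution, $4/\epsilon$-periodic in $x$, for which $\pax^j\feps$ ($0\le j\le3$), $\pat\feps$ and $\pat\pax\feps$ are continuous on $\RR\times[0,\infty)$.

\begin{lem}\label{formulas}
Let $g\in C^3(\RR)$ be periodic with $\|g\|_{L^\infty}\le\pi/4$. Fix $x$, and write $p=g'(x)$ and $w_\pm=g(x)\pm g(x-\eta)$. Then $F[g]\in C^2(\RR)$ and
\begin{align}
\pax F[g](x)&=-2g(x)+\sum_\pm\int_\RR(\partial_\eta\Theta_\pm)(\eta,w_\pm)\,d\eta&&\text{if }g'(x)=0,\label{d1}\\
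\pax^2F[g](x)&=-4p+\sum_\pm\int_\RR Q_\pm(\eta,w_\pm)\,d\eta&&\text{if }g''(x)=0.\label{d2}
\end{align}
\end{lem}
\begin{proof}
With $y=x-\eta$,
$$
F[g](x)=\int_\RR\Big[\sum_\pm\Theta_\pm\big(x-y,g(x)\pm g(y)\big)-g(x)\tanh\frac{x-y}2\Big]dy .
$$
Each term of the integrand is of class $C^2$ in $(x,y)$, also across the diagonal. Indeed, the argument of the arctangent in $\Theta_-$ is the product of
$$
\frac{g(x)-g(y)}{x-y}=\int_0^1g'\big(y+z(x-y)\big)\,dz
$$
and a smooth function of $(x-y,g(x)-g(y))$. By \eqref{K}, the integrand and its first two $x$-derivatives decay exponentially in $|x-y|$. We may thus differentiate twice under the integral.

On $\Theta_\pm$, the operator $\pax$ acts as $\partial_\eta+g'(x)\partial_w$, and $\pax^2$ acts as $(\partial_\eta+p\,\partial_w)^2$ at a point where $g''(x)=0$. The last term contributes $-2g(x)$ to \eqref{d1} and $-4p$ to \eqref{d2}, because the first and second derivatives of $\tanh(\eta/2)$ have integrals $2$ and $0$.
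\end{proof}

\subsection{Maximum principle for $\feps$}
\begin{prop}\label{MPf}
A classical solution of \eqref{reg} satisfies $\|\feps(t)\|_{L^\infty}<A$ for all $t\geq0$.
\end{prop}
\begin{proof}
Choose $\delta>0$ with $\|\feps_0\|_{L^\infty}<A-\delta$. We claim that $\|\feps(t)\|_{L^\infty}<A-\delta e^{-t}$ for all $t$. If not, equality holds at a first time $t_0>0$. Since $F$ is odd, we may assume that
$$
u:=\feps(x_0,t_0)=\|\feps(t_0)\|_{L^\infty}=A-\delta e^{-t_0}
$$
for some $x_0$. At $(x_0,t_0)$ we then have $\pat\feps\ge\delta e^{-t_0}>0$, $\pax\feps=0$ and $\pax^2\feps\le0$.

Apply \eqref{d1} to $g=\feps(t_0)$ at $x_0$. Here $0\le w_\pm\le2u\le\pi/2$. By \eqref{first}, for $w\in[0,\pi/2]$ the function $\partial_\eta\Theta_-$ is nonpositive and $\partial_\eta\Theta_+$ is increasing in $w$. Hence
$$
\pax F[g](x_0)\le-2u+\int_\RR\partial_\eta\Theta_+(\eta,2u)\,d\eta=-2u+2u=0 .
$$
Now \eqref{reg} gives $\pat\feps(x_0,t_0)\le0$, a contradiction.
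\end{proof}

\subsection{Maximum principle for $\pax\feps$}
The next lemma is the core of the proof. It says that the two integrals in \eqref{d2} cannot exceed the damping term $4p$.

\begin{lem}\label{key}
Let $g\in C^3(\RR)$ be periodic, and suppose that
$$
g'(x)=\|g'\|_{L^\infty}=p\in(0,1],\qquad a:=\|g\|_{L^\infty}\le\arctan p .
$$
Then $\pax^2F[g](x)<0$.
\end{lem}
\begin{proof}
Since $g''(x)=0$, by \eqref{d2} it is enough to prove that
\begin{equation}\label{goal}
\int_\RR Q_-(\eta,w_-)\,d\eta<\frac65\,p\qquad\text{and}\qquad\int_\RR Q_+(\eta,w_+)\,d\eta\le\frac{14}5\,p .
\end{equation}
We have $|w_-|\le p|\eta|$ and $|w_\pm|\le2a\le\pi/2$, so that $|\tan(w_\pm/2)|\le p$. We also note that
\begin{equation}\label{elem}
(1-p^2)\,r\le p\,(1-r^2)\qquad\text{for }0\le r\le p .
\end{equation}

\textbf{Step 1 (the singular kernel).} Write $w=w_-$, and let
$$
N=2p(1-\cosh\eta\cos w)+(1-p^2)\sinh\eta\sin w
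$$
be the numerator of $Q_-$ in \eqref{Q}. Put $s=\sinh(\eta/2)$ and $r=|\sin(w/2)/s|$. Then $r\le|w/\eta|\le p$, $\cosh\eta=1+2s^2$ and $\cos w=1-2r^2s^2$. Consequently
\begin{align*}
\cosh\eta-\cos w&=2s^2(1+r^2),\\
1-\cosh\eta\cos w&=-2s^2(1-r^2)+4r^2s^4,\\
|\sinh\eta\sin w|&=4rs^2\cosh\tfrac\eta2\cos\tfrac w2\le2rs^2\big(\cosh^2\tfrac\eta2+\cos^2\tfrac w2\big)=2rs^2\big(2+s^2(1-r^2)\big).
\end{align*}
When we insert the last two lines in $N$ and use \eqref{elem}, the terms of order $s^2$ cancel:
$$
N\le2ps^4\big(4r^2+(1-r^2)^2\big)=2ps^4(1+r^2)^2 .
$$
The denominator of $Q_-$ is $8s^4(1+r^2)^2$. Thus $Q_-\le p/4$, and the interval $|\eta|\le2$ contributes at most $p$.

For $|\eta|>2$ we use \eqref{elem} with $|\tan(w/2)|$ in place of $r$, which reads $(1-p^2)|\sin w|\le2p\cos w$. It gives $N\le2p(1-e^{-|\eta|}\cos w)\le2p$, and so $Q_-\le p/(4s^4)$. Since $\sinh z\ge e^{z-1}\sinh1$ for $z\ge1$, and $\sinh 1>7/6$,
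$$
\int_{|\eta|>2}Q_-\,d\eta\le p\int_1^\infty\frac{dz}{\sinh^4z}\le\frac p{4\sinh^41}<\frac p5 .
$$
This proves the first inequality in \eqref{goal}.

\textbf{Step 2 (the kernel due to the walls).} Now write $w=w_+$. By \eqref{Q},
$$
\int_\RR Q_+\,d\eta=p\,I_1+\frac{1-p^2}2\,I_2,
$$
where
$$
I_1=\int_\RR\frac{1+\cosh\eta\cos w}{(\cosh\eta+\cos w)^2}\,d\eta,\qquad
I_2=-\int_\RR\frac{\sinh\eta\sin w}{(\cosh\eta+\cos w)^2}\,d\eta .
$$
In $I_1$ we substitute $\sigma=\tanh(\eta/2)$ and write $\tau=\tan(w/2)$, a function of $\sigma$ with $|\tau|\le p$. As $(1-z)(1+3z)\le(1+z)^2$,
\begin{align*}
I_1=\int_{-1}^1\frac{(1+\tau^2)(1-\sigma^2\tau^2)}{(1+\sigma^2\tau^2)^2}\,d\sigma
&\le\int_{-1}^1\frac{1+\tau^2}{1+3\sigma^2\tau^2}\,d\sigma\\
&\le\int_{-1}^1\big(1+p^2(1-3\sigma^2)_+\big)\,d\sigma=2+\frac{4p^2}{3\sqrt3}\le2+\frac45p^2 .
\end{align*}
For $I_2$, the function $w\mapsto\sin w/(\cosh\eta+\cos w)^2$ is odd and increasing on $[-\pi/2,\pi/2]$, and
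$$
\int_0^\infty\frac{\sinh\eta\sin b}{(\cosh\eta+\cos b)^2}\,d\eta=\tan\frac b2\qquad\text{for }0\le b\le\frac\pi2 .
$$
We use $-w\le a-g(x)$ where $\eta>0$, and $w\le a+g(x)$ where $\eta<0$. With the addition formula for the tangent, this yields
$$
I_2\le\tan\frac{a-g(x)}2+\tan\frac{a+g(x)}2\le\tan a\le p .
$$
Altogether $\int_\RR Q_+\,d\eta\le p\big(\frac52+\frac3{10}p^2\big)\le\frac{14}5p$, which completes the proof of \eqref{goal}.
\end{proof}

\begin{prop}\label{MPdf}
A classical solution of \eqref{reg} satisfies $\|\pax\feps(t)\|_{L^\infty}<M$ for all $t\geq0$.
\end{prop}
\begin{proof}
Otherwise, by \eqref{data}, there is a first time $t_0>0$ with $\|\pax\feps(t_0)\|_{L^\infty}=M$. Since $F$ is odd, we may assume that $\pax\feps(x_0,t_0)=M$ for some $x_0$. At this point $\pat\pax\feps\ge0$ and $\pax^3\feps\le0$. By Proposition \ref{MPf}, $\|\feps(t_0)\|_{L^\infty}<A\le\arctan M$, so Lemma \ref{key} applies with $p=M$. It gives the contradiction
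$$
\pat\pax\feps=\epsilon\,\pax^3\feps+\pax^2F[\feps]<0\qquad\text{at }(x_0,t_0).\qedhere
$$
\end{proof}

\section{Global existence for $\feps$}\label{sec3}
This section uses neither the maximum principles nor the size of the datum.

\begin{prop}\label{existence}
For every $0<\epsilon<1$, the system \eqref{reg} has a classical solution.
\end{prop}
\begin{proof}
Fix $T>0$ and $\lambda>0$. Let $Y$ be the space of continuous functions on $\RR\times[0,T]$ that are $4/\epsilon$-periodic in $x$, and let $X\subset Y$ consist of those that are bounded in $C^{4/5}(\RR)$ uniformly in $t$. These are Banach spaces with the norms
$$
\|g\|_Y=\sup_{0\le t\le T}e^{-\lambda t}\|g(t)\|_{L^\infty},\qquad
\|g\|_X=\sup_{0\le t\le T}e^{-\lambda t}\|g(t)\|_{C^{4/5}} .
$$
Different values of $\lambda$ give equivalent norms.

\textbf{Step 1 (the flux).} Differentiating \eqref{F} formally $j$ times at $g$, in the directions $h_1,\dots,h_j$, gives
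$$
\sum_\pm\int_\RR\partial_w^jK_\pm\big(\eta,g(x)\pm g(x-\eta)\big)\prod_{i=1}^j\big(h_i(x)\pm h_i(x-\eta)\big)\,d\eta .
$$
We have $|h_i(x)-h_i(x-\eta)|\le\|h_i\|_{C^{4/5}}|\eta|^{4/5}$. So, by \eqref{K}, the integrands are bounded by
$$
c\,\big(1+|\eta|^{-j/5}\big)e^{-|\eta|}\prod_{i=1}^j\|h_i\|_{C^{4/5}},
$$
uniformly in $g$. This bound is integrable for $0\le j\le4$. By dominated convergence, these expressions belong to $Y$ when $g,h_i\in X$. Taylor's formula in $w$, with the case $j=4$ controlling the last remainder, shows that $F:X\to Y$ is of class $C^3$. The case $j=1$ gives
\begin{equation}\label{Lip}
\|F[g]-F[\tilde g]\|_Y\le c\,\|g-\tilde g\|_X\qquad\text{for all }g,\tilde g\in X,
\end{equation}
with $c$ independent of $\lambda$.

\textbf{Step 2 (the fixed point).} Let $H_t$ be the heat kernel of $\pat-\epsilon\pax^2$ on $\RR$, and put
$$
U(t)=H_t*\feps_0,\qquad Bg(t)=\int_0^t\pax H_s*g(t-s)\,ds .
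$$
Interpolating between $\|\pax H_s\|_{L^1}\le c_\epsilon s^{-1/2}$ and $\|\pax^2H_s\|_{L^1}\le c_\epsilon s^{-1}$, we find
$$
\|Bg\|_X\le c_\epsilon\|g\|_Y\int_0^\infty e^{-\lambda s}\big(s^{-1/2}+s^{-9/10}\big)\,ds .
$$
The integral tends to zero as $\lambda\to\infty$. By \eqref{Lip}, we can fix $\lambda$ so that $B\circ F$ is a $C^3$ map of $X$ into itself with Lipschitz constant at most $1/2$. Then $\mathrm{Id}-B\circ F$ is a bijection of $X$ by the contraction principle, and its inverse $\Phi$ is of class $C^3$ by the inverse function theorem. We define $\feps=\Phi(U)$. It is the unique solution in $X$ of
$$
\feps=U+BF[\feps],
$$
which is Duhamel's formula for \eqref{reg}. By uniqueness, the solutions for different $T$ agree, so $\feps$ is defined for all $t\geq0$.

\textbf{Step 3 (regularity).} Let $\mathcal T_zg(x,t)=g(x+z,t)$. Since $\feps_0$ is smooth and periodic, $z\mapsto\mathcal T_zU$ is a smooth curve in $X$. Both $\Phi$ and $F$ commute with $\mathcal T_z$. Hence
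$$
z\mapsto\mathcal T_z\feps=\Phi(\mathcal T_zU)\qquad\text{and}\qquad z\mapsto\mathcal T_zF[\feps]=F[\Phi(\mathcal T_zU)]
$$
are $C^3$ curves in $X$ and $Y$, respectively. Differentiating at $z=0$ shows that $\pax^j\feps$ and $\pax^jF[\feps]$ exist and are continuous on $\RR\times[0,T]$ for $j\le3$. By Duhamel's formula, \eqref{reg} holds in the sense of distributions. Its right-hand side is continuous, and so is the $x$-derivative of that side. Therefore $\feps$ is a classical solution.
\end{proof}

\section{Convergence of $\feps$}\label{sec4}
\begin{lem}\label{compact}
Along a sequence $\epsilon\to0$, the functions $\feps$ converge locally uniformly on $\RR\times[0,\infty)$ to a continuous function $f$ that satisfies \eqref{bounds} and $f(\cdot,0)=f_0$.
\end{lem}
\begin{proof}
By Propositions \ref{MPf} and \ref{MPdf}, $|\feps|\le A$ and $|\pax\feps|\le M\le1$. In particular $|\epsilon\,\pax\feps+F[\feps]|\le c$. Integrating \eqref{reg} over $[x,x+h]\times[s,t]$, we get
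$$
\Big|\int_x^{x+h}\big(\feps(y,t)-\feps(y,s)\big)\,dy\Big|\le c\,|t-s| .
$$
Together with the bound for the slope, this gives $|\feps(x,t)-\feps(x,s)|\le h+c|t-s|/h$. The choice $h=|t-s|^{1/2}$ shows that the family is equicontinuous, and the Arzel\`a-Ascoli theorem provides the limit. The bounds on the amplitude and on the Lipschitz constant pass to the limit at each time, and $f(\cdot,0)=f_0$ by \eqref{data}.
\end{proof}

\section{Convergence of the regularized system}\label{sec5}
\begin{defi}\label{defi}
A function $f\in C(\RR\times[0,\infty))\cap L^\infty([0,\infty),W^{1,\infty}(\RR))$ with $\|f\|_{L^\infty}<l$ is a global weak solution of \eqref{eq} with datum $f_0$ if
$$
\int_0^\infty\!\!\int_\RR f\,\pat\phi\,dx\,dt+\int_\RR f_0\,\phi(x,0)\,dx=\frac{\rho^2-\rho^1}{2\pi}\int_0^\infty\!\!\int_\RR F_l[f]\,\pax\phi\,dx\,dt
$$
for every $\phi\in C_c^\infty(\RR\times[0,\infty))$.
\end{defi}

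\begin{prop}\label{weak}
The function $f$ of Lemma \ref{compact} is a global weak solution of \eqref{eq}.
\end{prop}
\begin{proof}
Testing \eqref{reg} with $\phi$ gives
$$
\int_0^\infty\!\!\int_\RR\feps\,(\pat\phi+\epsilon\,\pax^2\phi)\,dx\,dt+\int_\RR\feps_0\,\phi(x,0)\,dx=\int_0^\infty\!\!\int_\RR F[\feps]\,\pax\phi\,dx\,dt .
$$
The left-hand side converges by Lemma \ref{compact} and \eqref{data}. The kernels $K_\pm$ are continuous in $w$ and bounded by $ce^{-|\eta|}$. So dominated convergence in $(\eta,x,t)$ shows that the right-hand side tends to $\int_0^\infty\!\int_\RR F[f]\,\pax\phi\,dx\,dt$. Finally $\|f\|_{L^\infty}\le\pi/4$, and therefore $F[f]=F_{\pi/2}[f]$ by \eqref{same}.
\end{proof}

Lemma \ref{compact} and Proposition \ref{weak} prove Theorem \ref{teomain}, and with it Theorem \ref{teoG}.

\end{document}
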